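\documentclass[preprint,12pt]{elsarticle}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{Existence of large $5$-independent sets from three power maps and
constructions of hypergraphs of girth six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hypergraph has \emph{girth at least six} if it has no Berge cycle of length
$2$, $3$, $4$ or $5$. For $r\geq 3$, such an $r$-uniform hypergraph on $n$
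vertices has $o(n^{3/2})$ edges. The densest known examples come from
generalized polygons and have $n^{11/8-o(1)}$ edges. A set of points in an
affine space is \emph{$5$-independent} if any five or fewer of them are
affinely independent. For every $\eps>0$ and infinitely many primes $p$, we
prove the existence of $5$-independent sets of size $p^{(2-\eps)h}$ in
$\AG(5h,p)$ for all large $h$. They are obtained by stacking three power maps
of $\F_{p^{2h}}$ and truncating their common domain. These sets give, for every
$r\geq3$, $r$-uniform hypergraphs of girth at least six with $n^{7/5-o(1)}$
edges. The construction also gives codes of distance six and eight over every
alphabet with redundancy coefficients at most $5/2$ and $9/2$, in place of the
earlier $3$ and $5$. The exact exponent for girth six is not determined.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A \emph{Berge cycle} of length $\ell\geq2$ in a hypergraph consists of distinct
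vertices $v_1,\dots,v_\ell$ and distinct edges $e_1,\dots,e_\ell$ with
$v_t\in e_t\cap e_{t+1}$, where indices are taken modulo $\ell$. The
\emph{girth} is the length of a shortest Berge cycle. Let $\ex_r(n,g)$ be the
largest number of edges in an $r$-uniform hypergraph on $n$ vertices with girth
at least $g$. Ruzsa and Szemer\'edi \cite{RS} proved that $\ex_3(n,4)$ lies
between $n^{2-o(1)}$ and $o(n^2)$. Lazebnik and Verstra\"ete \cite{LV} proved
that $\ex_3(n,5)=(\frac16+o(1))n^{3/2}$.

For triple systems, girth six is the first case in which the exponent is
unknown. Conlon, Fox, Sudakov and Zhao \cite{CFSZ} showed that
$\ex_r(n,6)=o(n^{3/2})$ for $r\geq3$, and Conlon's survey
\cite[Conjecture 4.4]{Conlon} records the conjecture that
$\ex_3(n,6)=n^{3/2-o(1)}$. Probabilistic arguments give the exponent $5/4$
\cite{ST}. Haymaker, Tait and Timmons \cite{HTT} reached $4/3$ with linear
codes of distance six, and Parvatov \cite{Par} recently reached $11/8$ with
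generalized polygons.

Our construction resembles one that Shokri, Moura and Stevens \cite{SMS} use to
build covering arrays. They place half of the points of an ovoid in $\PG(3,q)$
in three ways, related by the power maps $X$, $X^2$ and $X^4$. Four points that
are dependent in all three placements satisfy a system of equations in the
Galois conjugates $X,X^q,X^{q^2},X^{q^3}$. A nonzero determinant shows that the
system has only exceptional solutions, and the truncation of the ovoid excludes
those. We work with five points and the power maps
\begin{equation}\label{eq:three}
 x,\qquad x^{p^h+1},\qquad x^{p^{h+1}+1}\qquad (x\in\F_{p^{2h}}).
\end{equation}
For $h=1$, the first two maps parametrize the affine part of an ovoid and the
third is the squaring map. For general $h$, a determinant in the conjugates
shows that every dependency among at most five points involves collinear values
of $x$. We exclude these by a truncation whose cost in the exponent is
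arbitrarily small.

The paper has two goals. The first is the bound
\[
 \ex_r(n,6)\geq n^{7/5-o(1)}\qquad\text{for every fixed } r\geq3 .
\]
The second is to lower the redundancy of long nonbinary codes of distance six
and eight. Table~\ref{tab:sum} places the first result among the earlier ones.
Our bound falls short of the conjecture above and does not decide it.

\begin{table}[h]
\centering
\begin{tabular}{||c|c|c||}
\hline\hline
Method & Lower bound for $\ex_r(n,6)$ & Reference\\
\hline\hline
Probabilistic & $\Omega(n^{5/4}(\log n)^{1/4})$ & \cite{ST}\\ \hline
Linear codes of distance six & $\Omega(n^{4/3})$ & \cite{HTT}\\ \hline
Generalized polygons & $n^{11/8-o(1)}$ & \cite{Par}\\ \hline
Three power maps, truncated & $n^{7/5-o(1)}$ & Theorem~\ref{thm:main}\\
\hline\hline
\end{tabular}
\caption{Constructions of hypergraphs of girth at least six.}
\label{tab:sum}
\end{table}

Section~\ref{sec:bg} collects the background. Section~\ref{sec:known} recalls
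how independent sets give hypergraphs. In Section~\ref{sec:exist}, we prove the
existence of large $5$-independent sets. We apply them to hypergraphs in
Section~\ref{sec:hyper} and to codes in Section~\ref{sec:codes}.
Section~\ref{sec:future} discusses what is left to do.

\section{Necessary background on finite geometry and codes}\label{sec:bg}

Throughout the paper, $p$ is an odd prime. We identify $\AG(m,p)$ with any
$m$-dimensional vector space over $\F_p$. An \emph{affine function} on this
space is the sum of a constant in $\F_p$ and an $\F_p$-valued linear form.

\subsection{Background on geometry and finite fields}

\begin{defin}
A set $S\subseteq\AG(m,p)$ is \emph{$t$-independent} if, for distinct
$a_1,\dots,a_w\in S$ with $w\leq t$, the equations $\sum c_i=0$ and
$\sum c_ia_i=0$ over $\F_p$ force $c_1=\dots=c_w=0$. A \emph{cap} is a
$3$-independent set, that is, a set with no three collinear points.
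\end{defin}

\begin{lem}\label{lem:sep}
Let $x_1,\dots,x_w$ be distinct points of a cap, with $1\leq w\leq 2k+1$. There
is a product of $k$ affine functions that equals $1$ at $x_1$ and vanishes at
$x_2,\dots,x_w$.
\end{lem}

\begin{proof}
Divide $x_2,\dots,x_w$ into $k$ groups of at most two points. The affine span
of each group misses $x_1$. Hence some affine function vanishes on the group
and equals $1$ at $x_1$.
\end{proof}

Our primes are chosen by the following consequence of Chebotarev's density
theorem (see \cite{SL}).

\begin{thm}\label{thm:cheb}
Let $\mathcal F$ be a finite set of nonconstant irreducible polynomials in
$\Z[T]$. There are infinitely many primes $p$ such that every $f\in\mathcal F$
with a root in $\F_p$ has a real root.
\end{thm}

\begin{proof}
Let $L\subseteq\mathbb C$ be the splitting field of $\mathcal F$ over
$\mathbb Q$. By Chebotarev's theorem, infinitely many primes $p$ have a
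Frobenius element conjugate to complex conjugation on $L$. If $p$ divides
neither the leading coefficient nor the discriminant of $f$, then the number of
roots of $f$ in $\F_p$ equals the number of its complex roots fixed by this
element. That is the number of its real roots.
\end{proof}

\subsection{Background on codes}

Let $A_q(n,d)$ be the largest size of a code of length $n$ and minimum distance
at least $d$ over $q$ symbols. The code need not be linear. Following Yekhanin
and Dumer \cite{YD}, the \emph{redundancy coefficient} is
\[
 c(q,d)=\liminf_{n\to\infty}\frac{n-\log_q A_q(n,d)}{\log_q n}.
\]
The Hamming bound gives $c(q,d)\geq\lfloor (d-1)/2\rfloor$. Dumer \cite{Dumer}
proved that $c(q,6)\leq3$ for all $q$ and that $c(3,6)\leq 5/2$. The bound
$c(4,6)\leq17/6$ is also known; see \cite[Section II]{YD}. Yekhanin \cite{Y26}
recently proved that $c(q,d)\leq d-3$ for all $q$ and all $d\geq4$.

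The next lemma is the usual averaging argument; compare \cite[Section II]{YD}.

\begin{lem}\label{lem:code}
If $q\leq p$ and $\AG(u,p)$ contains a $(d-1)$-independent set of size $n$,
then $A_q(n,d)\geq q^n/p^{u+1}$.
\end{lem}

\begin{proof}
Let the set be $\{a_1,\dots,a_n\}$. Among the words $y\in\{0,\dots,q-1\}^n$,
keep those for which $(\sum y_i,\sum y_ia_i)\in\F_p^{u+1}$ takes its most
frequent value. By independence, two distinct words that are kept differ in at
least $d$ positions.
\end{proof}

\section{Independent sets and their corresponding hypergraphs}\label{sec:known}

This section reviews a known construction. It goes back to Ruzsa and
Szemer\'edi \cite{RS}. The use of multipliers with distinct differences is due
to Lazebnik and Verstra\"ete \cite{LV}, and the application to codes of
distance six is due to Haymaker, Tait and Timmons \cite{HTT}.

\begin{con}\label{con:H}
Let $r\geq3$, $p>2^{r+1}$ and $S\subseteq\Gamma=\AG(u,p)$. Put $\mu_i=2^i$ for
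$1\leq i\leq r$. The hypergraph $H_r(S)$ has vertex set
$\Gamma\times\{1,\dots,r\}$ and edges
\[
 e(g,a)=\{(g+\mu_ia,\,i):1\leq i\leq r\},\qquad g\in\Gamma,\ a\in S .
\]
\end{con}

Note that the differences $\mu_i-\mu_j$ with $i\neq j$ are nonzero and pairwise
distinct in $\F_p$.

\begin{thm}[\cite{HTT}]\label{thm:H}
If $S$ is $5$-independent, then $H_r(S)$ has $r|\Gamma|$ vertices,
$|\Gamma||S|$ edges, and girth at least six.
\end{thm}

\begin{proof}
Two vertices of $e(g,a)$ determine $a$ and $g$, which gives the number of
edges. Suppose that there is a Berge cycle of length $\ell\leq5$, with vertices
$v_t=(g_t,i_t)$ and edges $e_t=e(g'_t,a_t)$. The distinct vertices $v_{t-1}$
and $v_t$ lie in $e_t$. Hence $i_{t-1}\neq i_t$ and
\[
 g_t-g_{t-1}=c_ta_t,\qquad\text{where } c_t=\mu_{i_t}-\mu_{i_{t-1}}\neq0 .
\]
Summing around the cycle gives $\sum c_t=0$ and $\sum c_ta_t=0$. Also
$a_t\neq a_{t+1}$, because two edges with the same parameter $a$ and a common
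vertex are equal.

Group the indices according to the value of $a_t$. By independence, the
coefficients in each class sum to zero. So each class has at least two
elements, no two of which are cyclically consecutive. For $\ell\leq5$, this is
possible only if $\ell=4$ and the classes are $\{1,3\}$ and $\{2,4\}$. Then
$c_1=-c_3$, that is, $\mu_{i_1}-\mu_{i_4}=\mu_{i_2}-\mu_{i_3}$. Since the
differences are distinct, $i_1=i_2$, a contradiction.
\end{proof}

\section{Existence of large $5$-independent sets}\label{sec:exist}

We first study the dependencies that survive the power maps, and then truncate
the domain to remove them.

\subsection{Stacking power maps}

The following construction has one more parameter than \eqref{eq:three}, which
is the case $s=1$. The case $s=2$ is used in Section~\ref{sec:codes}.

\begin{con}\label{con:Phi}
Let $h,s\geq1$ and $E=\F_{p^{2h}}$. For $x\in E$, define
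\[
 \Phi_s(x)=\bigl(x,\ x^{p^h+1},\ x^{p^{h+1}+1},\ \dots,\ x^{p^{h+s}+1}\bigr).
\]
The second entry is the norm of $x$ over $\F_{p^h}$. Therefore $\Phi_s$ is an
injective map into $E\times\F_{p^h}\times E^s$, a space of dimension $(2s+3)h$
over $\F_p$.
\end{con}

The rank argument in the next proof is of the kind used for codes of bilinear
forms \cite{DG,Schmidt}.

\begin{prop}\label{prop:iso}
Let $x_1,\dots,x_w\in E$ with $2\leq w\leq 2s+3$, and let
$c_1,\dots,c_w\in\F_p^*$ satisfy $\sum c_i=0$ and $\sum c_i\Phi_s(x_i)=0$. Then
\[
 \sum_{i=1}^w c_if(x_i)g(x_i)=0
\]
for all affine functions $f,g:E\to\F_p$.
\end{prop}

\begin{proof}
Let $\varphi(x)=x^p$, an automorphism of $E$ of order $2h$. On $E^w$, consider
the non-degenerate symmetric bilinear form $\beta(y,z)=\sum c_iy_iz_i$. Let
$\mathbf 1$ be the all-one vector, and for $a\in\Z$ let
\[
 u_a=(\varphi^a(x_1),\dots,\varphi^a(x_w)),\qquad m_a=\beta(u_0,u_a).
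\]
These sequences have period $2h$. Since the $c_i$ lie in $\F_p$,
\begin{equation}\label{eq:shift}
 \beta(u_a,u_b)=\varphi^a(m_{b-a}).
\end{equation}

The equations $\sum c_i=0$ and $\sum c_ix_i=0$ show that $\mathbf 1$ and all
the $u_a$ lie in the hyperplane $\mathbf 1^\perp$. The restriction of $\beta$
to this hyperplane has $\mathbf 1$ in its radical, so its rank is at most
$w-2\leq 2s+1$. Hence every matrix of values $\beta(u_a,u_b)$ has rank at most
$2s+1$.

The remaining entries of $\Phi_s$ give $m_{h+i}=0$ for $0\leq i\leq s$. By
symmetry and \eqref{eq:shift},
\[
 m_{h-i}=\beta(u_{h-i},u_0)=\varphi^{h-i}(m_{i-h})=\varphi^{h-i}(m_{h+i})=0 .
\]
Thus $m_j=0$ for the $2s+1$ consecutive integers $h-s\leq j\leq h+s$.

Suppose that some $m_j$ is nonzero, and let $J$ be the least integer greater
than $h+s$ with $m_J\neq0$. Then $m_{J-1}=\dots=m_{J-2s-1}=0$. By
\eqref{eq:shift}, the matrix
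\[
 \bigl(\beta(u_a,u_{J+b})\bigr)_{0\leq a,b\leq 2s+1}
\]
is upper triangular with diagonal entries $\varphi^a(m_J)$. Its determinant is
nonzero, so its rank is $2s+2$, a contradiction.

Therefore all $m_j$ vanish, and $\beta$ is identically zero on the $E$-span of
$\mathbf 1$ and the $u_a$. Every affine function has the form
$f(x)=\gamma+\Tr_{E/\F_p}(bx)$, so the vector $(f(x_1),\dots,f(x_w))$ lies in
this span. The result follows.
\end{proof}

\begin{cor}\label{cor:five}
If $X\subseteq E$ is a cap over $\F_p$, then $\Phi_1(X)$ is a $5$-independent
set of size $|X|$ in $\AG(5h,p)$.
\end{cor}

\begin{proof}
Suppose that there is a dependency among $\Phi_1(x_1),\dots,\Phi_1(x_w)$, where
$w\leq5$, the $x_i\in X$ are distinct, and all coefficients $c_i$ are nonzero.
Take the product $fg$ given by Lemma~\ref{lem:sep} with $k=2$.
Proposition~\ref{prop:iso} gives $c_1=0$, a contradiction.
\end{proof}

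\subsection{Truncating the domain}

It remains to find a cap that keeps almost the full exponent of $|E|$. For
$\lambda\in\F_p\setminus\{0,1\}$, call a subset of $\F_p^k$
\emph{$\lambda$-free} if it contains no $x,y,z$ with $x\neq y$ and
$z-x=\lambda(y-x)$. A cap is a set that is $\lambda$-free for all such
$\lambda$.

The results of this subsection are tools, built from two existing ideas. A
single $\lambda$ is treated by lifting to the real numbers and using Behrend's
sphere \cite{Behrend}; real lifts are also the basis of the codes in
\cite{Y26}. All values of $\lambda$ are then treated at the cost of one, by a
planar form of the argument with which Gargano, K\"orner and Vaccaro \cite{GKV}
determine the capacity of a family of graphs. Truncation to avoid collinear
points was used for codes by Dumer \cite{Dumer}, with a fixed loss in the
exponent.

For a real number $\theta$ and a finite set $B\subseteq\Z[\theta]$, write
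\[
 B^*=\{z-x-\theta(y-x):x,y,z\in B\}.
\]
Taking $y=x$ shows that $B-B\subseteq B^*$.

\begin{lem}\label{lem:lift}
Let $0<\eta<1$. There are infinitely many primes $p$ with the following
property. For every $\lambda\in\F_p$, there are a real number $\theta$, a ring
homomorphism $\psi:\Z[\theta]\to\F_p$ with $\psi(\theta)=\lambda$, and a finite
set $B\subseteq\Z[\theta]$ with $|B|\geq2$, such that
\begin{enumerate}
\item $\psi(b)\neq0$ for every nonzero $b\in B^*$;
\item $|B|\geq|B^*|^{1-\eta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an integer $D$ with $D>(1-\eta)(D+1)$, and then an integer $H\geq2$ with
$H^D\geq(4H)^{(1-\eta)(D+1)}$. Let $\mathcal G$ be the set of nonzero
polynomials in $\Z[T]$ of degree at most $D$ whose coefficients have absolute
value less than $2H$. Let $\mathcal F$ be the finite set of their nonconstant
irreducible factors in $\Z[T]$.

Suppose that $f\in\mathcal F$ has a real root, and fix one such root
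$\theta_f$. Let $e$ be the degree of $f$, let $a$ be its leading coefficient,
and let $C$ be the largest absolute value of its coefficients. Choose an
integer $H_f\geq2$ with $H_f\geq(8CH_f)^{1-\eta}$, and put
\[
 B_f=\Bigl\{\sum_{j<e}b_j\theta_f^{\,j}: b_j\in\Z,\ 0\leq b_j<H_f\Bigr\},
 \qquad\text{so that } |B_f|=H_f^{\,e}.
\]
Each $b\in B_f^*$ can be written as $g_b(\theta_f)$, where $g_b\in\Z[T]$ has
degree at most $e$ and coefficients of absolute value less than $2H_f$.
Subtracting a multiple of $f$ from $ag_b$, we express $ab$ as an integer
polynomial in $\theta_f$ of degree less than $e$, with coefficients of absolute
value less than $4CH_f$. Hence $|B_f^*|\leq(8CH_f)^e$, and $B_f$ satisfies (2).
If $b\neq0$, then $f$ and $g_b$ are coprime in $\mathbb Q[T]$. The ideal that
they generate in $\Z[T]$ therefore contains a positive integer $n_{f,b}$.

Let $p$ be a prime given by Theorem~\ref{thm:cheb} for $\mathcal F$ that is
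larger than $2H$ and than all of the finitely many integers $n_{f,b}$. Let
$\lambda\in\F_p$.

\textbf{Case 1:} $f(\lambda)=0$ for some $f\in\mathcal F$. Then $f$ has a real
root, and we take $\theta=\theta_f$ and $B=B_f$. By Gauss's lemma,
$\Z[\theta]\cong\Z[T]/(f)$, so $\theta\mapsto\lambda$ defines a homomorphism
$\psi$. If $0\neq b\in B^*$ and $\psi(b)=g_b(\lambda)=0$, then $p$ divides
$n_{f,b}$, which is impossible.

\textbf{Case 2:} no member of $\mathcal F$ vanishes at $\lambda$. Take a
transcendental real $\theta$, define $\psi$ by $\theta\mapsto\lambda$, and put
\[
 B=\Bigl\{\sum_{j<D}b_j\theta^j: b_j\in\Z,\ 0\leq b_j<H\Bigr\}.
\]
Every nonzero element of $B^*$ is $g(\theta)$ for some $g\in\mathcal G$. Thus
$|B^*|\leq(4H)^{D+1}$, which gives (2). Each $g\in\mathcal G$ is a product of
members of $\mathcal F$ and a nonzero integer of absolute value less than $p$.
So $g(\lambda)\neq0$, which gives (1).
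\end{proof}

\begin{prop}\label{prop:colour}
Let $\eta$ and $p$ be as in Lemma~\ref{lem:lift}, and let
$\lambda\in\F_p\setminus\{0,1\}$. For all large $k$, the space $\F_p^k$ can be
coloured with $K=\lfloor p^{3\eta k}\rfloor$ colours so that every colour class
is $\lambda$-free.
\end{prop}

\begin{proof}
Take $\theta$, $\psi$ and $B$ from Lemma~\ref{lem:lift}. Since
$\psi(\theta)=\lambda$, we have $\theta\notin\{0,1\}$. Let $R$ be the largest
integer with $|B^*|^R\leq p^k$. Choose $g_1,\dots,g_R\in\F_p^k$ independently
and uniformly at random, and define
\[
 \pi:\Z[\theta]^R\to\F_p^k,\qquad \pi(b_1,\dots,b_R)=\sum_{i=1}^R\psi(b_i)g_i .
\]
The map $\pi$ is additive, and $\pi(\theta b)=\lambda\pi(b)$. By property (1),
each nonzero $b\in(B^*)^R$ is sent to zero with probability $p^{-k}$. There are
fewer than $p^k$ such vectors, so we may fix $\pi$ so that none of them is sent
to zero. In particular, $\pi$ is injective on $B^R$.

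For $b\in B^R$, the real number $\sum b_i^2$ depends only on how often each
element of $B$ occurs in $b$. It takes at most $(R+1)^{|B|}$ values. Let
$\Sigma\subseteq B^R$ be a largest set on which it is constant, and put
$A=\pi(\Sigma)$. Since $R=O(k)$, property (2) gives
\[
 |A|\geq\frac{|B^*|^{(1-\eta)R}}{(R+1)^{|B|}}
 \geq\frac{(p^k/|B^*|)^{1-\eta}}{(R+1)^{|B|}}\geq p^{(1-2\eta)k}
\]
for large $k$.

Suppose that $x,y,z\in\Sigma$ satisfy $x\neq y$ and
$\pi(z)-\pi(x)=\lambda(\pi(y)-\pi(x))$. The vector $z-x-\theta(y-x)$ lies in
$(B^*)^R$ and is sent to zero, so it is zero. Then $x,y,z$ are three distinct
collinear points of a sphere in $\mathbb R^R$, which is impossible. Hence $A$
is $\lambda$-free, and so are its translates.

A given point is missed by $K$ independent random translates of $A$ with
probability at most $\exp(-Kp^{-2\eta k})$. This is less than $p^{-k}$ for
large $k$, so some $K$ translates cover $\F_p^k$. Colour each point by the
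first of these translates that contains it.
\end{proof}

Fixing all $p-2$ colours separately would multiply the loss by $p-2$. In the
next proof, we fix only sums of colours, taken at positions that lie on a
parabola.

\begin{prop}\label{prop:trunc}
Let $0<\eps<1$. There are infinitely many primes $p$ such that, for all large
$m$, the space $\F_p^m$ contains a cap of size at least $p^{(1-\eps)m}$.
\end{prop}

\begin{proof}
Put $\eta=\eps/4$ and take $p$ from Lemma~\ref{lem:lift}. Let
$\lambda_1,\dots,\lambda_\nu$ be the elements of $\F_p\setminus\{0,1\}$. By
Proposition~\ref{prop:colour}, we may fix $k$ and colourings
$\chi_j:\F_p^k\to\Z_K$ whose colour classes are $\lambda_j$-free, for
$1\leq j\leq\nu$. Put $w_j=(j,j^2)\in\Z^2$.

Let $L=\lfloor\sqrt{m/k}\rfloor$ and $\Lambda=\{1,\dots,L\}^2$. We work in a
subspace of $\F_p^m$ of dimension $kL^2$, and write its elements as arrays
$x=(x_u)_{u\in\Lambda}$ with $x_u\in\F_p^k$. Set $x_u=0$ for
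$u\in\Z^2\setminus\Lambda$. For $v\in\Z^2$, define
\[
 \sigma_v(x)=\sum_{j=1}^{\nu}\chi_j(x_{v+w_j})\in\Z_K .
\]
The function $\sigma_v$ is constant unless $v+w_j\in\Lambda$ for some $j$. This
leaves at most $(L+\nu^2)^2$ values of $v$. Hence there is a set $X$ on which
every $\sigma_v$ is constant and for which
\[
 \log_p|X|\geq kL^2-3\eta k(L+\nu^2)^2=(1-3\eta-o(1))m .
\]
For large $m$, this is at least $(1-\eps)m$.

Suppose that $x,y,z\in X$ are distinct and collinear. Then
$z-x=\lambda_j(y-x)$ for some $j$. The set $U=\{u:x_u\neq y_u\}$ is finite and
nonempty, and $x_u=y_u=z_u$ for all $u\notin U$. Consider the linear form
$\tau(a,b)=b-2ja$ on $\Z^2$. Since $\tau(w_i)=(i-j)^2-j^2$, we have
$\tau(w_i)>\tau(w_j)$ for all $i\neq j$.

Choose $u\in U$ with $\tau(u)$ as large as possible, and put $v=u-w_j$. For
$i\neq j$, we have $\tau(v+w_i)>\tau(u)$, so $v+w_i\notin U$. Thus the sums
$\sigma_v(x)$, $\sigma_v(y)$ and $\sigma_v(z)$ agree in every term except
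possibly the $j$th. As the three sums are equal,
\[
 \chi_j(x_u)=\chi_j(y_u)=\chi_j(z_u).
\]
However, $x_u\neq y_u$ and $z_u-x_u=\lambda_j(y_u-x_u)$. This contradicts the
choice of $\chi_j$, so $X$ is a cap.
\end{proof}

We now combine the two subsections.

\begin{thm}\label{thm:five}
Let $0<\eps<1$. There are infinitely many primes $p$ such that, for all large
$h$, the space $\AG(5h,p)$ contains a $5$-independent set of size at least
$p^{(2-\eps)h}$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:trunc} with $\eps/2$ and $m=2h$ to obtain a cap in
$\F_{p^{2h}}$. Then apply Corollary~\ref{cor:five}.
\end{proof}

\section{Construction of hypergraphs of girth six}\label{sec:hyper}

\begin{thm}\label{thm:main}
For every $r\geq3$ and $\eps>0$, we have $\ex_r(n,6)\geq n^{7/5-\eps}$ for all
large $n$.
\end{thm}

\begin{proof}
We may assume that $\eps<1$. Fix a prime $p>2^{r+1}$ from
Theorem~\ref{thm:five}, and let $h$ be the largest integer with
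$rp^{5h}\leq n$. Let $S\subseteq\AG(5h,p)$ be the set given by that theorem. By
Theorem~\ref{thm:H}, the hypergraph $H_r(S)$ has girth at least six and at most
$n$ vertices. Its number of edges is at least
\[
 p^{5h}\,p^{(2-\eps)h}\geq\Bigl(\frac{n}{rp^5}\Bigr)^{(7-\eps)/5}
 \geq n^{7/5-\eps}
\]
for large $n$. Add isolated vertices to reach exactly $n$ vertices.
\end{proof}

The first consequence is a lower bound for the $(10,5)$-problem of Brown,
Erd\H{o}s and S\'os, for which the upper bound $o(n^{3/2})$ is proved in
\cite{CFSZ}.

\begin{cor}
There are $3$-uniform hypergraphs with $n$ vertices and at least
$n^{7/5-o(1)}$ edges in which no ten vertices contain five edges.
\end{cor}

\begin{proof}
Take $r=3$ in Theorem~\ref{thm:main}. Any five edges contain no Berge cycle, so
their incidence graph is a forest with $15$ edges. This forest has at least
$16$ nodes, and hence the five edges cover at least $11$ vertices.
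\end{proof}

There is also a version for the integers. Following Ruzsa \cite{Ruzsa}, a
solution of $\sum c_ia_i=0$ is \emph{trivial} if the coefficients sum to zero
over every class of equal $a_i$.

\begin{cor}
For every fixed $k$, there is a set $A\subseteq\{0,\dots,N-1\}$ of size at
least $N^{2/5-o(1)}$ that contains only trivial solutions to every equation
$\sum_{i=1}^5c_ia_i=0$ with integer coefficients satisfying $|c_i|\leq k$ and
$\sum c_i=0$.
\end{cor}

\begin{proof}
Let $0<\eps<1$, and fix $p$ from Theorem~\ref{thm:five} with $p^\eps>5k$. Put
$b=5kp$, and let $h$ be the largest integer with $b^{5h}\leq N$. Read each
point of the $5$-independent set as an integer in base $b$ with digits in
$\{0,\dots,p-1\}$. The resulting set has size at least
$p^{(2-\eps)h}\geq(N/b^5)^{(2-\eps)/(5+5\eps)}$.

In a solution, the weighted sum in each digit has absolute value less than $b$.
These sums therefore vanish one after another, starting from the lowest digit.
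By independence, the coefficients in each class of equal $a_i$ sum to a
multiple of $p$. This sum has absolute value at most $5k<p$, so it is zero.
Finally, let $\eps$ tend to zero.
\end{proof}

\section{Construction of codes of distance six and eight}\label{sec:codes}

For distance eight, we use $\Phi_2$ together with one more power map. As in
\cite{YD}, the degree of the field is chosen to exclude unwanted roots.

\begin{prop}\label{prop:seven}
Let $p>3$, and let $X\subseteq E=\F_{p^{2h}}$ be a cap. Then $\AG(9h+3,p)$
contains a $7$-independent set of size $|X|$.
\end{prop}

\begin{proof}
Choose $m'$ coprime to $6$ with $2h\leq m'\leq 2h+3$, and an injective
$\F_p$-linear map $\iota:E\to\F_{p^{m'}}$. The set
\[
 S=\{(\Phi_2(x),\iota(x)^3):x\in X\}
\]
lies in a space of dimension $7h+m'\leq 9h+3$. Suppose that the points
corresponding to distinct $x_1,\dots,x_w\in X$ have a dependency with nonzero
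coefficients $c_1,\dots,c_w$, where $w\leq7$.

As $f$ runs over the affine functions, the vectors $(f(x_1),\dots,f(x_w))$ form
a subspace of $\F_p^w$. By Proposition~\ref{prop:iso}, this subspace is totally
isotropic for the non-degenerate form with diagonal $c_1,\dots,c_w$. Its
dimension is therefore at most $3$, which means that the $x_i$ are coplanar.
Write $x_i=\gamma+y_i\alpha+z_i\alpha'$, where $y_i,z_i\in\F_p$ and
$\alpha,\alpha'$ are linearly independent. Proposition~\ref{prop:iso} also
gives
\begin{equation}\label{eq:mom}
 \sum_i c_iP(y_i,z_i)=0
\end{equation}
for every polynomial $P$ over $\F_p$ of degree at most $2$.

Put $G(Y,Z)=\sum_ic_i(y_iY+z_iZ)^3\in\F_p[Y,Z]$. When we expand
$\sum c_i\iota(x_i)^3=0$, the terms involving $\iota(\gamma)$ vanish by
\eqref{eq:mom}. Hence $G(\iota(\alpha),\iota(\alpha'))=0$. The ratio
$\iota(\alpha)/\iota(\alpha')$ is not in $\F_p$, and its degree over $\F_p$
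divides $m'$, so this degree is at least $5$. Since the ratio is a root of
$G(Y,1)$, we conclude that $G=0$. As $p>3$, equation \eqref{eq:mom} now holds
for every $P$ of degree at most $3$. Lemma~\ref{lem:sep} with $k=3$ gives
$c_1=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:codes}
For every $q\geq2$, we have $c(q,6)\leq5/2$ and $c(q,8)\leq9/2$.
\end{thm}

\begin{proof}
Let $0<\eps<1$, and fix a prime $p>\max(q,3)$ from
Proposition~\ref{prop:trunc}. For large $n$, let $h$ be the least integer with
$p^{2(1-\eps)h}\geq n$. Then $\F_{p^{2h}}$ contains a cap of size $n$. By
Corollary~\ref{cor:five} and Lemma~\ref{lem:code},
\[
 n-\log_qA_q(n,6)\leq(5h+1)\log_qp=\frac{5}{2(1-\eps)}\log_qn+O(1).
\]
Proposition~\ref{prop:seven} gives the corresponding bound for distance eight,
with $9h+4$ in place of $5h+1$. Let $\eps$ tend to zero.
\end{proof}

Table~\ref{tab:codes} compares Theorem~\ref{thm:codes} with the earlier bounds.
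For $q\leq3$, the theorem gives no improvement.

\begin{table}[h]
\centering
\begin{tabular}{||c|c|c|c|c||}
\hline\hline
$d$ & $q$ & Earlier bound on $c(q,d)$ & Reference & Theorem~\ref{thm:codes}\\
\hline\hline
$6$ & $4$ & $17/6$ & see \cite{YD} & $\mathbf{5/2}$\\ \hline
$6$ & $\geq5$ & $3$ & \cite{Dumer,Y26} & $\mathbf{5/2}$\\ \hline
$8$ & $\geq4$ & $5$ & \cite{Y26} & $\mathbf{9/2}$\\
\hline\hline
\end{tabular}
\caption{Upper bounds on the redundancy coefficient.}
\label{tab:codes}
\end{table}

\section{Conclusion and future work}\label{sec:future}

Three power maps and a truncation raise the exponent for hypergraphs of girth
six from $11/8$ to $7/5$ in every uniformity. We have no matching upper bound.
The following standard count shows that $7/5$ is a natural threshold for
Construction~\ref{con:H}.

\begin{prop}\label{prop:fourier}
Let $S\subseteq\Gamma=\AG(u,p)$ be $5$-independent. For a character $\chi$ of
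$\Gamma$, put $\widehat S(\chi)=\sum_{a\in S}\chi(a)$, and let
$\rho=\max_{\chi\neq1}|\widehat S(\chi)|$. Then $|S|^3\leq(2\rho+16)|\Gamma|$.
\end{prop}

\begin{proof}
By independence, a solution of $a_1-a_2+a_3+a_4-2a_5=0$ in $S$ takes at most
two distinct values. So there are at most $16|S|^2$ solutions. Similarly,
$|\Gamma|^{-1}\sum_\chi|\widehat S(\chi)|^4$ counts the solutions of
$a_1+a_2=a_3+a_4$ and is at most $2|S|^2$. Hence
\[
 16|S|^2\geq\frac1{|\Gamma|}\sum_\chi|\widehat S(\chi)|^2\,\widehat S(\chi)^2\,
 \widehat S(\chi^{-2})\geq\frac{|S|^5}{|\Gamma|}-2\rho|S|^2. \qedhere
\]
\end{proof}

In particular, a $5$-independent set with $\rho\leq|S|^{1/2+o(1)}$ has size at
most $|\Gamma|^{2/5+o(1)}$. To pass the exponent $7/5$ with
Theorem~\ref{thm:H}, one would need sets with much larger Fourier coefficients.
We do not claim that our truncated sets satisfy this bound on $\rho$. The main
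question is whether $\ex_r(n,6)=n^{7/5+o(1)}$.

A second question concerns codes. Theorem~\ref{thm:codes} gives
$c(q,d)\leq d-7/2$ for $d=6$ and $d=8$. For larger even $d$,
Proposition~\ref{prop:iso} still applies, but the surviving configurations need
not be planar, and we do not know whether the same bound holds.

\end{document}
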